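\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\let\mathcal\mathscr

\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\cE{\mathcal{E}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\bw{{\textstyle\bigwedge}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\length}{length}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}
\title[Divisors of exponential degree]{Subvarieties of simple abelian varieties and singularities of divisors of exponential degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Pareschi, divisors of degree $d<g$ on a simple abelian variety of dimension $g$ have rational singularities. We study the exponential range $d\leq c^g$, where $c>1$ is an absolute constant. In this range a divisor has rational singularities at the generic point of every component of its singular locus, and minimal log canonical centers other than divisors have codimension $>g/4$. The proofs rest on lower bounds for the genus and the degree of an arbitrary subvariety of a simple abelian variety. These bounds are exponential in the middle dimensions and asymptotically sharp in small codimension.
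\end{abstract}
\maketitle

\section{Introduction}
Let $(A,L)$ be a complex polarized abelian variety of dimension $g$ and degree $d=h^0(A,L)$. A basic problem is to decide how large $d$ has to be for an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}L$ to have bad singularities. The following results are known.
\begin{itemize}
\item Suppose that $L=\cO_A(\Theta)$ is principal. The pair $(A,\Theta)$ is log canonical by Koll\'ar \cite{Kol}. An irreducible $\Theta$ is normal with rational singularities by Ein and Lazarsfeld \cite{EL}. The pair $(A,D)$ is Kawamata log terminal (klt) whenever $\lfloor D\rfloor=0$, by Hacon \cite{H}. Finer results on theta divisors can be found in \cite{MP,MeP,HJ}.
\item Debarre and Hacon \cite{DH} obtained similar statements for $d=2$, and for $d<2\sqrt g-1$ when $A$ is simple. Pareschi \cite{P} reached their conjectured range $d<g$ for simple $A$.
\item Jiang and Liu \cite{JL} showed that, for $d<g$, bad singularities force the existence of an abelian subvariety of bounded degree. They also treated $d=3$ and $d=4$.
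\end{itemize}

For simple abelian varieties there is a wide gap between these results and the obvious examples, such as the divisors $\Theta_a+\Theta_{-a}\in|2\Theta|$ of degree $2^g$. One may therefore expect the true threshold to be exponential in $g$. We prove two theorems in an exponential range, valid on every simple abelian variety. Put
$$\Sigma(D):=\{x\in A\mid \mult_xD>1\}.$$
This is the singular locus of $D$ when $D$ is reduced. When $\lfloor D\rfloor=0$, the pair $(A,D)$ is klt away from $\Sigma(D)$.

\begin{theo}\label{main}
There is an absolute constant $c>1$ such that the following hold for every simple polarized abelian variety $(A,L)$ of dimension $g$ and degree $d\leq c^g$.
\begin{itemize}
\item[(A)] Every $D\in|L|$ is prime and normal, and it has rational singularities at the generic point of each irreducible component of $\Sing D$.
\item[(B)] If $D\sim_{\mathbb Q}L$ is effective and $\lfloor D\rfloor=0$, then $(A,D)$ is klt at the generic point of each irreducible component of $\Sigma(D)$.
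\end{itemize}
\end{theo}

The example above shows that $c<2$, so the exponential order is optimal. Theorem \ref{main} concerns the largest singular strata of $D$. The next theorem concerns the smallest ones.

\begin{theo}\label{minimal}
The constant $c>1$ can be chosen so that the following also holds. Let $(A,L)$ be as in Theorem \ref{main}, let $D\sim_{\mathbb Q}L$ be effective, and let $0<t\leq1$ be a rational number such that $(A,tD)$ is log canonical. Then no minimal log canonical center of $(A,tD)$ has codimension $k$ with $2\leq k\leq g/4$.
\end{theo}

These theorems fall short of showing that $D$ has mild singularities everywhere when $d\leq c^g$, and they do not contain Pareschi's theorem. What they leave open is a non-klt or non-rational locus which is nowhere dense in $\Sigma(D)$ and whose minimal centers have codimension $>g/4$.

In both proofs, bad singularities produce a subvariety of small degree. Our main tool says that a simple abelian variety has no such subvarieties. For a subvariety $Z$ of dimension $n$, we write
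$$\deg Z:=\frac{(L^n\cdot Z)}{n!},$$
and we denote by $p_g(Z)$ the geometric genus of a desingularization.

\begin{theo}\label{degree}
Let $(A,L)$ be a simple polarized abelian variety of dimension $g$ and of any degree $d$. Let $Z\subset A$ be a subvariety of dimension $n$ and codimension $k\geq1$.
\begin{itemize}
\item[(A)] Both $p_g(Z)$ and $\deg Z$ are at least
$$\sum_{j=0}^{k}\binom nj\ \geq\ 2^{\min(n,k)}.$$
\item[(B)] If $\rho:=1-k^2/g$ is positive, then
$$p_g(Z)\geq\rho\binom gk\qquad\text{and}\qquad \deg Z\geq\rho\binom gk\,d^{\,1-k/(\rho g)}.$$
\end{itemize}
\end{theo}

The subvariety $W_n$ of a Jacobian has genus and degree equal to $\binom gk$. Hence (B) is asymptotically sharp for $d=1$ and $k=o(\sqrt g)$.

Recall that $Z$ is nondegenerate in the sense of Ran if no nonzero holomorphic $n$-form of $A$ vanishes on it. Ran proved that two nondegenerate subvarieties of complementary dimensions $n$ and $k$ have intersection number at least $\binom gk$ (see \cite{Ran} and \cite{D2}). Simplicity of $A$ guarantees a priori only that no \emph{decomposable} form vanishes on $Z$. This yields the bound $p_g(Z)\geq nk+1$ of Castelnuovo--de Franchis type due to Catanese \cite{Cat}. Theorem \ref{degree} improves on it exponentially when $n$ and $k$ are comparable, and it needs no nondegeneracy hypothesis. For very general principally polarized abelian varieties, degree bounds of a different nature were obtained by Engel and Schreieder \cite{EnS}.

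The proof of Theorem \ref{degree} has two steps. Simplicity forces the quadrics of the second fundamental form of $Z$ to degenerate very little, and a Koszul complex converts this into linear independence of differential forms (Section \ref{forms}). The degree of $Z$ is then the trace of a matrix of large rank whose nonzero eigenvalues are totally positive algebraic integers (Section \ref{degrees}). The last three sections contain the applications to divisors.

\section{Singularities, valuations, and multiplicities}
We work over $\mathbb C$. Varieties and subvarieties are irreducible and reduced.

\subsection{Singularities of pairs}
Let $X$ be a smooth variety. For a prime divisor $E$ on a smooth birational model $X'\to X$, we put $a(E):=1+\ord_E(K_{X'/X})$. Let $D$ be an effective $\mathbb Q$-divisor on $X$. We call a subvariety of codimension $\geq2$ a \emph{bad center} of $D$ if it is the center of some $E$ with $\ord_E(D)\geq a(E)$.

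We write $\cI_D$ for the adjoint ideal $\mathrm{adj}(D)$ if $D$ is a prime divisor, and for the multiplier ideal $\cJ(X,D)$ if $\lfloor D\rfloor=0$. The zero locus $V(\cI_D)$ is the union of the bad centers of $D$, and each of its irreducible components is a bad center. Its complement is the largest open set on which $D$ is normal with rational singularities in the first case, and on which $(X,D)$ is klt in the second case (see \cite[9.3.48 and 9.3.9]{Laz}).

We shall use Kawamata's subadjunction \cite[Theorem 1]{Kaw} and the vanishing theorem of Ambro and Fujino \cite[Theorem 2.2]{F}.

\begin{theo}\label{centers}
Let $X$ be smooth and projective, and let $(X,\Delta)$ be log canonical.
\begin{itemize}
\item[(1)] A minimal log canonical center $Z$ is normal with rational singularities. For every ample $\mathbb Q$-divisor $H$, there is an effective $\mathbb Q$-divisor $\Delta_Z$ such that $(K_X+\Delta+H)|_Z\sim_{\mathbb Q}K_Z+\Delta_Z$.
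\item[(2)] Let $W$ be a reduced union of log canonical centers and let $M$ be a line bundle such that $M-K_X-\Delta$ is ample. Then $M$ and $M|_W$ have no higher cohomology, and $H^0(X,M)\to H^0(W,M|_W)$ is surjective.
\end{itemize}
\end{theo}

\subsection{A local inequality}
De Fernex, Ein and Musta\c t\u a \cite[Theorem 1.1]{dFEM} proved that an ideal $\mathfrak a$ cosupported at a smooth closed point of an $l$-dimensional variety satisfies
\begin{equation}\label{dfem}
\length(\cO/\mathfrak a)\geq\frac{l^{\,l}}{l!\,\lct(\mathfrak a)^l}.
\end{equation}
We need a variant adapted to a function and its derivatives. Lower bounds of a similar kind for Jacobian ideals appear in work of Cluckers and Musta\c t\u a \cite{CM}. The precise exponential order will matter for us.

\begin{lemm}\label{local}
Let $Y$ be a subvariety of codimension $k\geq2$ of a smooth variety $X$, and put $R=\cO_{X,Y}$. Let $E$ be a prime divisor over $X$ with center $Y$, and put $v=\ord_E$ and $a=a(E)$. There is an integer $\delta$ with $0<\delta<a$ such that
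\begin{itemize}
\item[(1)] $v(\partial f)\geq v(f)-\delta$ for every $f\in R$ and every $\mathbb C$-derivation $\partial$ of $R$;
\item[(2)] every system of parameters $f_1,\ldots,f_k$ of $R$ satisfies
$$\length R/(f_1,\ldots,f_k)\geq\frac{(k-1)^{k-1}}{\delta\,(a-\delta)^{k-1}}\prod_{i=1}^kv(f_i).$$
\end{itemize}
\end{lemm}
\begin{proof}
Let $\varpi$ be a uniformizer at the generic point of $E$. Let $\delta$ be the smallest integer such that $\varpi^\delta\partial$ is a logarithmic vector field along $E$ for every derivation $\partial$ of $R$. Logarithmic vector fields do not decrease $v$, so (1) holds.

Put $N=\dim X$. Choose $z_1,\ldots,z_N\in R$ such that $z_1,\ldots,z_k$ generate the maximal ideal and the remaining $z_i$ give a transcendence basis of $\mathbb C(Y)$. A general $\mathbb C$-linear combination of the $\partial/\partial z_i$ has logarithmic pole order exactly $\delta$. After replacing $z_i$ by $z_i-c_iz_1$ for $i\geq2$, with general $c_i\in\mathbb C$, we may assume that $\partial_1:=\partial/\partial z_1$ has this property. Note that $\delta\geq v(z_1)>0$.

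Now pass to the geometric generic fiber of $(z_{k+1},\ldots,z_N)$. We replace $E$ by a component of its base change and $Y$ by the center of that component. This preserves $a$, the pole order of $\partial_1$, the numbers $v(f_i)$, and the length in (2). We may thus assume that $Y$ is a closed point on a smooth $k$-fold over an algebraically closed field $K$ of characteristic $0$.

As a logarithmic form, $dz_1\wedge\cdots\wedge dz_k$ has order $a$ along $E$. Its contraction with $\partial_1$ is $dz_2\wedge\cdots\wedge dz_k$, which therefore has order exactly $a-\delta$. The restriction of $v$ to $K(z_2,\ldots,z_k)$ is nontrivial, so it equals $b\ord_{E'}$ for an integer $b>0$ and a prime divisor $E'$ over the origin of $\mathbb A^{k-1}$. Logarithmic forms along $E'$ pull back to logarithmic forms along $E$. Hence
$$a-\delta\geq b\,a(E')>0.$$

Put $\mathfrak a_r=\{f\in R\mid v(f)\geq r\}$ and $\mathfrak a'_r=\mathfrak a_r\cap K[z_2,\ldots,z_k]$. For $r>0$, the last inequality gives $\lct(\mathfrak a'_r)\leq(a-\delta)/r$. Suppose that $F\in\mathfrak a_r$ is a polynomial in $z_1,\ldots,z_k$ of degree $j$ in $z_1$. Its leading coefficient is $\partial_1^jF/j!$, which lies in $\mathfrak a'_{r-j\delta}$. Filtering polynomials by their degree in $z_1$ and using (\ref{dfem}), we obtain
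\begin{align*}
\length R/\mathfrak a_r&\geq\sum_{0\leq j<r/\delta}\dim_K K[z_2,\ldots,z_k]/\mathfrak a'_{r-j\delta}\\
&\geq\frac{(k-1)^{k-1}}{(k-1)!\,(a-\delta)^{k-1}}\sum_{0\leq j<r/\delta}(r-j\delta)^{k-1}\ \geq\ C\,\frac{r^k}{k!},
\end{align*}
where $C$ is the constant in (2).

Finally, let $r$ be a common multiple of the $v(f_i)$, and let $\mathfrak q$ be generated by the elements $f_i^{\,r/v(f_i)}$. Since $\mathfrak q^s\subset\mathfrak a_{rs}$ for all $s$, the Hilbert--Samuel multiplicity satisfies $e(\mathfrak q)\geq Cr^k$. On the other hand,
$$e(\mathfrak q)=\length R/(f_1,\ldots,f_k)\cdot\prod_i\frac r{v(f_i)},$$
and (2) follows.
\end{proof}

\subsection{A B\'ezout inequality}
The next lemma is standard.

\begin{lemm}\label{bezout}
Let $L$ be an ample line bundle on a projective variety $X$. Let $\mu:X'\to X$ be the blow-up of a nonzero ideal $\mathfrak b$, with exceptional divisor $F$, and assume that $M=m\mu^*L-F$ is nef for some $m>0$. Let $Y$ be an irreducible component of $V(\mathfrak b)$, of dimension $n$ and codimension $l$. Then
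$$e(\mathfrak b\cO_{X,Y})\,(L^n\cdot Y)+(M^l\cdot\mu^*L^n)\leq m^l\,(L^{n+l}).$$
\end{lemm}
\begin{proof}
We have
$$m^l(L^{n+l})-(M^l\cdot\mu^*L^n)=\sum_{i=0}^{l-1}\big(F\cdot M^i\cdot(m\mu^*L)^{l-1-i}\cdot\mu^*L^n\big).$$
Every component of $F$ contributes nonnegatively to every term. By \cite[\S4.3]{Ful}, the components which map onto $Y$ contribute exactly $e(\mathfrak b\cO_{X,Y})(L^n\cdot Y)$ to the term $i=l-1$.
\end{proof}

\section{Holomorphic forms on subvarieties}\label{forms}
In this section $A$ is simple, $V=T_0A$, and $Z\subset A$ is a subvariety of dimension $n\geq1$ and codimension $k\geq1$. We denote by $r_m(Z)$ the rank of the restriction map
$$\bw^mV^*=H^0(A,\Omega_A^m)\longrightarrow H^0(Z_{\mathrm{sm}},\Omega^m).$$
In particular $p_g(Z)\geq r_n(Z)$.

Near a smooth point $z\in Z$, choose linear coordinates $x_1,\ldots,x_n$, $w_1,\ldots,w_k$ centered at $z$ in which $Z$ is a graph
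\begin{equation}\label{graph}
w_i=\phi_i(x)=\tfrac12q_i(x,x)+O(|x|^3),\qquad 1\leq i\leq k.
\end{equation}
The forms $dw_i$ are a basis of the conormal space $N_z^*\subset V^*$. The second fundamental form sends $u=\sum u_i\,dw_i$ to the symmetric bilinear form $q_u=\sum u_iq_i$ on $T=T_zZ$. Below, $\mathbb P(U)$ is the space of lines in $U$, and the empty set has infinite codimension.

\begin{lemm}\label{corank}
Let $z\in Z$ be general. For each $s\geq1$, the locus where $q_u$ has corank $\geq s$ has codimension $\geq s$ in $\mathbb P(N_z^*)$.
\end{lemm}
\begin{proof}
Let $\Lambda$ be the conormal bundle of $Z_{\mathrm{sm}}$ minus its zero section, and let $\gamma:\Lambda\to V^*$ be the projection. It is well known that $\gamma$ is quasi-finite. Indeed, a curve in a fiber gives a curve in $A$ on which a nonzero holomorphic $1$-form vanishes, whereas every curve generates $A$.

In the coordinates (\ref{graph}), $\gamma(x,u)=\sum u_i\,(dw_i-d\phi_i(x))$. So the kernel of $d\gamma$ at $(z,u)$ is isomorphic to $\ker q_u$. Let $W$ be an irreducible component of the locus where $\dim\ker d\gamma\geq s$. By generic smoothness, $\gamma|_W$ is an immersion at a general point. There the tangent space of $W$ meets $\ker d\gamma$ trivially, so $W$ has codimension $\geq s$ in $\Lambda$. It remains to intersect with a general fiber of $\Lambda\to Z_{\mathrm{sm}}$.
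\end{proof}

The following algebraic lemma is in the spirit of Green's theorem on exterior minors \cite{G}.

\begin{lemm}\label{minors}
Let $T$ and $U$ be vector spaces of dimensions $n$ and $j\geq1$, and let $u\mapsto q_u$ be a linear map from $U$ to the symmetric bilinear forms on $T$. Assume that, for each $s\geq1$, the locus where $q_u$ has corank $\geq s$ has codimension $\geq s$ in $\mathbb P(U)$. Let $u_1,\ldots,u_j$ and $e_1,\ldots,e_n$ be bases of $U$ and $T$. Then the $j\times j$ minors of the matrix of linear forms $\big(q_{u_i}(x,e_a)\big)_{i,a}$ are linearly independent in $S^jT^*$.
\end{lemm}
\begin{proof}
View $q$ as a map $T\to U^*\otimes T^*$. It induces maps $\theta_i:\bw^iT\to\bw^iU^*\otimes S^iT^*$, and we must show that $\theta_j$ is injective.

On $\mathbb P(U)\times T$, consider the section $([u],x)\mapsto q_u(x,\cdot)$ of the rank $n$ bundle $T^*\otimes\cO(1)$. By assumption its zero locus has dimension $j-1$, hence codimension $n$. Its Koszul complex is therefore exact in positive degrees. Push this complex forward to $\mathbb P(U)$, and take the graded piece which ends in the polynomials of degree $j$ in $x$. We get a complex
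$$0\to\cK_j\to\cdots\to\cK_1\to\cK_0,\qquad \cK_i=\bw^iT\otimes S^{j-i}T^*\otimes\cO(-i),$$
which is exact except at $\cK_0$. Let $\cB\subset\cK_0$ be the image of $\cK_1$.

Let $\cK'_i=\bw^iU^*\otimes S^jT^*\otimes\cO(-i)$ be the usual exact Koszul complex on $\mathbb P(U)$, tensored with $S^jT^*$. The maps $\theta_i$ define a morphism of complexes $\cK_\bullet\to\cK'_\bullet$. It is the identity in degree $0$ and $\theta_j\otimes\mathrm{id}$ in degree $j$. For $1\leq i\leq j-1$, the sheaf $\cO(-i)$ has no cohomology on $\mathbb P(U)$. The connecting homomorphisms thus give a commutative square
$$\begin{array}{ccc}
H^0(\cB)&\xrightarrow{\ \sim\ }&H^{j-1}(\cK_j)\\
\downarrow&&\downarrow\\
H^0(\cK'_0)&\xrightarrow{\ \sim\ }&H^{j-1}(\cK'_j).
\end{array}$$
The left arrow is injective. The right arrow is $\theta_j$ tensored with the one-dimensional space $H^{j-1}(\cO(-j))$.
\end{proof}

\begin{prop}\label{rank}
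We have
\begin{itemize}
\item[(1)] $r_n(Z)\geq\sum_{j=0}^k\binom nj$;
\item[(2)] $r_{n-j}(Z)\geq\Big(1-\dfrac{k(k+j)}{g(j+1)}\Big)\dbinom g{n-j}$ whenever $0\leq j\leq k\leq n$.
\end{itemize}
\end{prop}
\begin{proof}
Take $z$ general and take a general basis $dw_1,\ldots,dw_k$ of $N_z^*$. By Lemma \ref{corank}, each subspace $\langle dw_1,\ldots,dw_j\rangle$ satisfies the hypothesis of Lemma \ref{minors}. For $0\leq j\leq k$ and $I\subset\{1,\ldots,n\}$ with $|I|=j$, put
$$\alpha_I=dw_1\wedge\cdots\wedge dw_j\wedge dx_{I^c}.$$
The restriction of $\alpha_I$ to $Z$ is
$$\pm\det\big(\partial\phi_i/\partial x_a\big)_{i\leq j,\ a\in I}\ dx_1\wedge\cdots\wedge dx_n.$$
This determinant vanishes to order at least $j$ at $z$, and its term of degree $j$ is the minor indexed by $I$ in Lemma \ref{minors}. These minors are linearly independent for each $j$. Hence the restrictions of all the $\alpha_I$ are linearly independent, which proves (1).

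Assume now that $k\leq n$. The forms with $|I|=k$ show that restriction to $Z$ is injective on
$$W_0=dw_1\wedge\cdots\wedge dw_k\wedge\bw^{n-k}\langle dx_1,\ldots,dx_n\rangle.$$
Let $W_j\subset\bw^{n-j}V^*$ be spanned by the monomials which omit at most $j$ of the $dw_i$. We claim that restriction is injective on $W_j$.

Let $0\neq\alpha\in W_j$. Among the monomials $dw_B\wedge dx_C$ occurring in $\alpha$, choose one for which $i=k-|B|$ is largest. Then $|C|=n-k-(j-i)$. Choose $C'\subset\{1,\ldots,n\}$ disjoint from $C$ with $|C'|=j-i$, and put $\beta=dw_{B^c}\wedge dx_{C'}$. By the maximality of $i$, only the monomials of $\alpha$ whose $w$-part is $dw_B$ can survive in $\alpha\wedge\beta$. Thus $\alpha\wedge\beta$ lies in $W_0$. It is nonzero, because the chosen monomial survives. So $\alpha\wedge\beta$ does not vanish on $Z$, and neither does $\alpha$.

A monomial of degree $n-j$ omits $k+j$ of the $g$ differentials. On average it omits $k(k+j)/g$ of the $dw_i$. The proportion of monomials which omit at least $j+1$ of them is therefore at most $k(k+j)/(g(j+1))$. This proves (2).
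\end{proof}

\section{Degrees of subvarieties}\label{degrees}
We now pass from ranks to degrees. A curve in a polarized abelian variety defines an endomorphism, and comparing its trace with its determinant bounds the degree of the curve from below (see \cite{D1}). We apply the same idea to an endomorphism of $H^m(A,\mathbb Z)$ of the type studied by Ran \cite{Ran}. Simplicity is not needed in the next statement.

\begin{prop}\label{trace}
Let $(A,L)$ be a polarized abelian variety of dimension $g$ and degree $d$, and let $Z$ be a subvariety of dimension $n$. Let $1\leq m\leq n$ and $r=r_m(Z)$. Then
$$\binom nm\deg Z\ \geq\ r\cdot\max\Big\{1,\ d^{\,1-\binom{g-1}m/r}\Big\}.$$
\end{prop}
\begin{proof}
Put $j=n-m$, $H=H^1(A,\mathbb Z)$ and $\omega=c_1(L)\in\bw^2H$. Contraction with $\omega$ is an injective map $\varphi:H^*\to H$, whose image $H'$ has index $d^2$. The class $\omega^j/j!$ is integral. So the formula
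$$b(\alpha)(\beta)=\int_Z\alpha\wedge\beta\wedge\frac{\omega^j}{j!}$$
defines a map $b:\bw^mH\to\bw^mH^*$. Put
$$\tau=(-1)^{m(m+1)/2}\,\big(\bw^m\varphi\big)\circ b:\ \bw^mH\longrightarrow\bw^mH'\subset\bw^mH.$$

\emph{Step 1: positivity.} Choose linear coordinates in which $\omega=\frac i2\sum dz_a\wedge d\bar z_a$. Then $\varphi(\partial/\partial\bar z_a)=-\frac i2dz_a$, and therefore
$$\tau(dz_I)=\sum_Jh_{IJ}\,dz_J,\qquad h_{IJ}=\frac{i^{m^2}}{2^m}\int_Zdz_I\wedge d\bar z_J\wedge\frac{\omega^j}{j!}.$$
The matrix $(h_{IJ})$ is Hermitian and positive semidefinite. The null space of the associated Hermitian form consists of the $m$-forms which vanish on $Z$. Hence the restriction $\tau_0$ of $\tau$ to $H^0(A,\Omega_A^m)$ has exactly $r$ nonzero eigenvalues. They are positive, and their sum is
$$\sum_Ih_{II}=\int_Z\frac{\omega^m}{m!}\wedge\frac{\omega^j}{j!}=\binom nm\deg Z=:\Delta.$$
Let $\xi$ be their product. It is an algebraic integer, since $\tau$ preserves a lattice. By the inequality of arithmetic and geometric means, $0<\xi\leq(\Delta/r)^r$.

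\emph{Step 2: conjugates.} The map $\tau$ is built from cup products, the class $c_1(L)$, and integration over $Z$. It can therefore be defined in algebraic de Rham cohomology (see \cite[\S1]{Del}). No period appears, because the algebraic normalizations multiply $b$ by $(2\pi i)^{j-n}=(2\pi i)^{-m}$ and $\bw^m\varphi$ by $(2\pi i)^m$.

It follows that any $\sigma\in\mathrm{Aut}(\mathbb C)$ carries the characteristic polynomial of $\tau_0$ to the one attached to $(A^\sigma,L^\sigma,Z^\sigma)$. The numbers $r$ and $\Delta$ are the same for this triple. Step 1 applied to it gives
\begin{equation}\label{conjugates}
0<\sigma(\xi)\leq(\Delta/r)^r\qquad\text{for all }\sigma.
\end{equation}

\emph{Step 3: divisibility.} We claim that $\xi/d^{\,r-\binom{g-1}m}$ is an algebraic integer. Fix a finite place of $\overline{\mathbb Q}$ and extend it to an absolute value $|\cdot|$ on $\mathbb C$, with valuation ring $O$. Put $F=H^{1,0}(A)$, and consider inside $H\otimes\mathbb C$ the modules
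$$H_O=H\otimes O,\quad H'_O=H'\otimes O,\quad M=F\cap H_O,\quad M'=F\cap H'_O.$$
Finitely generated torsion-free $O$-modules are free. So $M$ and $M'$ are free direct summands of rank $g$ of $H_O$ and $H'_O$ respectively. Let $\epsilon_1,\ldots,\epsilon_g\in O$ be the elementary divisors of $M'\subset M$.

The alternating form $(\alpha,\beta)\mapsto\beta(\varphi^{-1}\alpha)$ is a perfect pairing between $H'_O$ and $H_O$, and $F$ is Lagrangian for it. Thus the inclusion $H'_O/M'\to H_O/M$ is, up to sign, the transpose of $M'\to M$. The product of the determinants of these two maps is $d^2$, up to a unit. Hence $|\epsilon_1\cdots\epsilon_g|=|d|$.

Now $\tau_0$ maps $\bw^mM$ into $\bw^mF\cap\bw^mH'_O=\bw^mM'$, and $\xi$ is the trace of $\bw^r\tau_0$. Write $\epsilon_I=\prod_{a\in I}\epsilon_a$. We find a collection $S$ of $r$ distinct $m$-element subsets of $\{1,\ldots,g\}$ such that
$$|\xi|\leq\prod_{I\in S}|\epsilon_I|=|d|^r\prod_{I\in S}|\epsilon_{I^c}|^{-1}\leq|d|^r\prod_{\#I=m}|\epsilon_{I^c}|^{-1}=|d|^{\,r-\binom{g-1}m}.$$
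This proves the claim.

A nonzero algebraic integer has a complex conjugate of modulus $\geq1$. Applying this to $\xi$ and to $\xi/d^{\,r-\binom{g-1}m}$, we conclude by (\ref{conjugates}).
\end{proof}

The right-hand side in Proposition \ref{trace} increases with $r$, so $r$ may be replaced by any positive lower bound.

\begin{proof}[Proof of Theorem \ref{degree}]
Part (A) is trivial for $n=0$. For $n\geq1$ it follows from Proposition \ref{rank}(1) and Proposition \ref{trace} with $m=n$. In (B), the assumption $k^2<g$ implies $k\leq n$. Proposition \ref{rank}(2) with $j=0$ gives $r_n(Z)\geq\rho\binom gk$. We conclude by Proposition \ref{trace}, since $\binom{g-1}n=\frac kg\binom gk$.
\end{proof}

Forms of lower degree give a bound which remains useful when $k$ is proportional to $g$.

\begin{coro}\label{linear-range}
In the situation of Theorem \ref{degree}, assume that $k\leq g/42$. Then
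$$\deg Z\geq\frac12\Big(\frac45\Big)^k\binom gk\,d^{\,1-3k/g}.$$
\end{coro}
\begin{proof}
Take $j=\lfloor k/20\rfloor$ and $m=n-j$. Then
$$\frac{k(k+j)}{g(j+1)}\leq\frac{21k}g\leq\frac12,$$
so $r_m(Z)\geq\frac12\binom gm$ by Proposition \ref{rank}(2). Proposition \ref{trace} gives
$$\deg Z\geq\frac12\binom gm\binom nm^{-1}d^{\,1-2(k+j)/g}\geq\frac12\binom gk\binom{k+j}j^{-1}d^{\,1-3k/g}.$$
By the binomial theorem, $\binom{k+j}j\big(\frac{20}{21}\big)^k\big(\frac1{21}\big)^j\leq1$. Hence
$$\binom{k+j}j\leq\Big(\frac{21}{20}\cdot21^{1/20}\Big)^k\leq\Big(\frac54\Big)^k.\qedhere$$
\end{proof}

\section{Generic vanishing and bounded codimension}
From now on $(A,L)$ is a simple polarized abelian variety of dimension $g$ and degree $d$, and $D\sim_{\mathbb Q}L$ is an effective $\mathbb Q$-divisor. We begin with codimension one (compare \cite[Proposition 2]{DH}).

\begin{lemm}\label{reducible}
If $d<2^g$, then either $\lfloor D\rfloor=0$ or $D$ is a prime divisor.
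\end{lemm}
\begin{proof}
Otherwise $D=D_1+D_2$, where $D_1$ is prime and $D_2$ is effective and nonzero. Nonzero effective divisors on $A$ are ample. So $D_1$ and $L-D_1$ are ample integral classes, each of degree at least $1$. The Khovanskii--Teissier inequalities \cite[\S1.6]{Laz} then give $d^{1/g}\geq2$.
\end{proof}

In both cases of Lemma \ref{reducible} the ideal $\cI_D$ is defined, and $L\otimes\cI_D$ is M-regular. This goes back to \cite{EL} and \cite{DH}; see \cite[Proposition 5.1]{JL}. By \cite[Proposition 2.13]{PP}, M-regular sheaves are continuously globally generated. In particular, $L\otimes\cI_D$ is a quotient of a direct sum of numerically trivial line bundles, and $H^0(A,L\otimes\cI_D\otimes P)\neq0$ for every $P\in\Pic^0(A)$.

We also use a special case of Barja's Clifford--Severi inequality \cite{Bar}. Let $\mu:X\to A$ be a birational morphism from a smooth projective variety, and let $M$ be a nef line bundle on $X$. Then $(M^g)\geq g!\,h^0(X,M\otimes\mu^*P)$ for general $P\in\Pic^0(A)$.

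\begin{prop}\label{bounded}
Let $k_0\geq2$ and $g\geq2k_0^2$. If $D$ has a bad center of codimension $\leq k_0$, then
$$d\geq\Big(1+\frac1{2\,k_0!}\Big)^{g/(2k_0)}.$$
\end{prop}
\begin{proof}
We may assume that $d<2^g$. Some irreducible component $Y$ of $V(\cI_D)$ has codimension $k\leq k_0$. Put $n=g-k$. Let $\mu$ be the blow-up of $\cI_D$, with exceptional divisor $F$, and put $M=\mu^*L-F$. By the facts recalled above, $M$ is nef, and Barja's inequality on a resolution gives $(M^g)\geq g!$. The Khovanskii--Teissier inequalities yield
$$(M^k\cdot\mu^*L^n)\geq(M^g)^{k/g}(L^g)^{n/g}\geq g!\,d^{\,1-k/g}.$$
Lemma \ref{bezout} now gives
$$n!\deg Y+g!\,d^{\,1-k/g}\leq g!\,d.$$
By Theorem \ref{degree}(B), $\deg Y\geq\frac12\binom gkd^{\,1-2k/g}$. Therefore
$$1\geq\frac{d^{-2k/g}}{2\,k!}+d^{-k/g}\geq\Big(1+\frac1{2\,k!}\Big)d^{-2k/g},$$
which implies the assertion.
\end{proof}

\section{Components of the singular locus}
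This section contains the proof of Theorem \ref{main}. We first bound the degree of a bad component from above. We do so by differentiating sections, as in \cite{EKL} and \cite{Loz}.

\begin{prop}\label{upper}
Every bad center of $D$ is contained in $\Sigma(D)$. If a bad center $Y$ of codimension $k$ is an irreducible component of $\Sigma(D)$, then
$$(k-1)^{k-1}\,(L^{g-k}\cdot Y)\leq(L^g).$$
\end{prop}
\begin{proof}
Write $mD=\mathrm{div}(s)$ with $s\in H^0(A,mL)$. Let $\mathfrak d$ be the ideal generated by the derivatives of order $\leq m$ of local equations of $mD$. Then $V(\mathfrak d)=\Sigma(D)$.

Evaluation at $s$ makes $\mathfrak d\otimes\cO_A(mL)$ a quotient of the bundle of differential operators of order $\leq m$ acting on $\cO_A(mL)$. This bundle is nef, because it is filtered by the trivial bundles $S^iT_A$. Consequently the nefness hypothesis of Lemma \ref{bezout} holds for $\mathfrak d\cO_X$, for every subvariety $X$ not contained in $\Sigma(D)$.

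Let $Y$ be a bad center and let $R=\cO_{A,Y}$. Choose $E$ with center $Y$ such that $\ord_E(D)\geq a(E)$, and let $v$, $a$, $\delta$ be as in Lemma \ref{local}. If $f_1\in R$ is an equation of $mD$, then
\begin{equation}\label{values}
v(f_1)\geq ma\qquad\text{and}\qquad v(\mathfrak d)\geq m(a-\delta)>0.
\end{equation}
In particular $Y\subset\Sigma(D)$.

Assume now that $Y$ is a component of $\Sigma(D)$, so that $\mathfrak dR$ is primary to the maximal ideal. The ring $R/(f_1)$ is Cohen--Macaulay of dimension $k-1$, with infinite residue field. Choose $f_2,\ldots,f_k\in\mathfrak dR$ generating a reduction of $\mathfrak d$ in this ring. Write $mD=\sum m_iD_i$ with $D_i$ prime. By the additivity of multiplicities,
$$\ell:=\length R/(f_1,\ldots,f_k)=\sum_{D_i\supset Y}m_i\,e(\mathfrak d\cO_{D_i,Y}).$$
Lemma \ref{bezout}, applied on each $D_i\supset Y$, gives
$$\ell\cdot(L^{g-k}\cdot Y)\leq\sum_im_i\,m^{k-1}(L^{g-1}\cdot D_i)=m^k(L^g).$$
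On the other hand, Lemma \ref{local}(2) and (\ref{values}) give
$$\ell\geq m^k(k-1)^{k-1}\,\frac a\delta\geq m^k(k-1)^{k-1}.\qedhere$$
\end{proof}

In the estimates below, $\mathrm e=\exp(1)$.

\begin{prop}\label{exponential}
There are constants $c_1>1$ and $g_1$ with the following property. If $g\geq g_1$ and some irreducible component of $\Sigma(D)$ is a bad center of $D$, then $d>c_1^{\,g}$.
\end{prop}
\begin{proof}
Let $Y$ be such a component, of dimension $n$ and codimension $k$. We have $k!\leq\mathrm e\sqrt k\,(k/\mathrm e)^k$ and $k^k\leq\mathrm e\,k\,(k-1)^{k-1}$. So Proposition \ref{upper} implies
\begin{equation}\label{upper-bound}
\deg Y\leq d\binom gk\frac{k!}{(k-1)^{k-1}}\leq d\binom gk\,k^{3/2}\,\mathrm e^{2-k}.
\end{equation}
Since $4\mathrm e/5>2$, we can fix $k_0\geq2$ such that $(4\mathrm e/5)^k\geq2\mathrm e^2k^{3/2}\cdot2^k$ for all $k>k_0$. It suffices to find an exponential lower bound for $d$, for large $g$, in each of the following four ranges.

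\emph{Case 1: $k\leq k_0$.} This is Proposition \ref{bounded}.

\emph{Case 2: $k_0<k\leq g/42$.} Corollary \ref{linear-range} and (\ref{upper-bound}) give
$$d^{\,3k/g}\geq\frac{(4\mathrm e/5)^k}{2\mathrm e^2k^{3/2}}\geq2^k,$$
so $d\geq2^{g/3}$.

\emph{Case 3: $g/42\leq k\leq g/3$.} For $0\leq i<k$ we have $\frac{n-i}{g-i}\geq\frac{n-k}n\geq\frac12$. Theorem \ref{degree}(A) therefore gives $\deg Y\geq\binom nk\geq2^{-k}\binom gk$. By (\ref{upper-bound}),
$$d\geq\frac{(\mathrm e/2)^{g/42}}{\mathrm e^2g^{3/2}}.$$

\emph{Case 4: $k\geq g/3$.} Here $k\geq n/2$, so Theorem \ref{degree}(A) gives $\deg Y\geq2^{n-1}$. By the binomial theorem, $\binom gk2^{-n}\mathrm e^{-k}\leq\big(\frac12+\frac1{\mathrm e}\big)^g$. By (\ref{upper-bound}),
$$d\geq\frac1{2\mathrm e^2g^{3/2}}\Big(\frac12+\frac1{\mathrm e}\Big)^{-g}.$$
This grows exponentially because $\frac12+\frac1{\mathrm e}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
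We may assume that $g_1\geq1$. Choose $1<c\leq c_1$ with $c^{g_1}<2$. By Lemma \ref{reducible}, every divisor in $|L|$ is prime. If $g<g_1$, then $d=1$, and both assertions follow from the theorems of Ein--Lazarsfeld and Hacon recalled in the introduction.

Let $g\geq g_1$, and let $D$ be as in (A) or (B). By Proposition \ref{upper}, $V(\cI_D)\subset\Sigma(D)$. A component of $\Sigma(D)$ contained in $V(\cI_D)$ would thus be a component of $V(\cI_D)$, hence a bad center. Proposition \ref{exponential} excludes this. So $\cI_D$ is trivial at the generic point of every component of $\Sigma(D)$. This proves (B), and it proves the assertion on rational singularities in (A).

In (A), it also shows that $D$ is normal at the generic points of $\Sing D$. Hence $\Sing D$ has codimension $\geq2$ in $D$. As $D$ is Cohen--Macaulay, it is normal.
\end{proof}

\section{Minimal log canonical centers}
A minimal center need not be a component of $\Sigma(D)$, so Proposition \ref{upper} does not apply to it. We bound its degree through its Hilbert polynomial instead.

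A vector bundle $\cE$ on $\mathbb P^n$ is \emph{supernatural} if its Hilbert polynomial has $n$ distinct integer roots $z_1>\cdots>z_n$ and each twist has at most one nonzero cohomology group. If the integer $u$ is not a root, then $H^i(\cE(u))\neq0$ exactly for $i=\#\{s\mid z_s>u\}$. Eisenbud and Schreyer \cite[Theorem 0.5]{ES} proved that the table $\big(h^i(\cE(u))\big)_{i,u}$ of any vector bundle on $\mathbb P^n$ is a finite linear combination, with positive coefficients, of tables of supernatural bundles. We combine this with pull-back by multiplication maps, a device familiar from \cite{Bar} and \cite{JP}.

\begin{prop}\label{hilbert}
Let $0<t\leq1$ be rational and assume that $(A,tD)$ is log canonical. Let $Z$ be a minimal log canonical center, of dimension $n\geq1$ and codimension $k$. Then
$$\deg Z\leq d\,\Big(1+\frac n{2k}\Big)^k\Big(1+\frac{2k}n\Big)^{n/2}.$$
\end{prop}
\begin{proof}
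Let $P(x)=\chi(Z,xL)$ be the Hilbert polynomial of $Z$. For $N\geq1$, let $Z_N$ be the preimage of $Z$ under the multiplication map $[N]:A\to A$. It is a union of log canonical centers of $(A,t[N]^*D)$. It is \'etale over $Z$, so it has rational singularities by Theorem \ref{centers}(1). In particular it is Cohen--Macaulay.

The bundle $3L$ is very ample. A general projection gives a finite map $\pi:Z_N\to\mathbb P^n$ with $\pi^*\cO(1)=3L|_{Z_N}$, and $\cE=\pi_*\cO_{Z_N}$ is a vector bundle. Since $[N]^*L\equiv N^2L$, we have
$$\chi(\cE(u))=N^{2g}P(3u/N^2).$$
For $u<0$, Kodaira vanishing for rational singularities gives $H^i(\cE(u))=0$ for $i<n$. For $3u>N^2$, Theorem \ref{centers}(2) gives $H^i(\cE(u))=0$ for $i>0$, and it also gives $h^0(\cE(u))\leq d\,(3u)^g$. The numbers $3u/N^2$ are dense in $\mathbb R$, so
\begin{equation}\label{hilbert-upper}
P(x)\leq d\,x^g\qquad\text{for all }x>1.
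\end{equation}

Each supernatural table in the decomposition of the table of $\cE$ satisfies the same vanishings. Thus every integer strictly between $N^2/3$ and its largest root is a root, if that root exceeds $N^2/3$. Likewise, every negative integer larger than its smallest root is a root. Since there are only $n$ roots, they all lie in $[-n-1,\ N^2/3+n+1]$.

After the substitution $x=3u/N^2$, we see that $P(x)/\deg Z$ is a convex combination of monic polynomials of degree $n$ whose roots are real and within $3(n+1)/N^2$ of $[0,1]$. Let $N\to\infty$. By compactness, there is a probability measure $\nu$ on $[0,1]^n$ such that
\begin{equation}\label{measure}
P(x)=\deg Z\int\prod_{i=1}^n(x-a_i)\,d\nu(a).
\end{equation}

As $Z$ is normal, the coefficient of $x^{n-1}$ in $P$ is $-(K_Z\cdot L^{n-1})/(2(n-1)!)$. Theorem \ref{centers}(1), with $H$ tending to $0$, gives $(K_Z\cdot L^{n-1})\leq(L^n\cdot Z)$. Comparing with (\ref{measure}), we get $\int\sum_i a_i\,d\nu\leq n/2$.

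For $x>1$ and $a\in[0,1]$, concavity of the logarithm gives $x-a\geq x\big(\frac{x-1}x\big)^a$. Jensen's inequality then yields
$$P(x)\geq\deg Z\cdot x^n\Big(\frac{x-1}x\Big)^{n/2}.$$
We conclude by comparing with (\ref{hilbert-upper}) at $x=1+n/(2k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
Let $Z$ be a minimal center of codimension $k$ with $2\leq k\leq g/4$, and put $n=g-k$. Since $t\leq1$, it is a bad center of $D$. There are no bad centers when $d=1$, by Lemma \ref{reducible} and the theorems of Ein--Lazarsfeld and Hacon. As in the proof of Theorem \ref{main}, it therefore suffices to give an exponential lower bound for $d$ when $g$ is large, and then to decrease $c$.

Since $\frac45\cdot\frac{82}{43}>\frac32$, we can fix $k_0\geq2$ such that
$$\Big(\frac45\cdot\frac{82}{43}\Big)^k\geq2\mathrm e\sqrt k\,\Big(\frac32\Big)^k\qquad\text{for all }k>k_0.$$

\emph{Case 1: $k\leq k_0$.} This is Proposition \ref{bounded}.

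\emph{Case 2: $k_0<k\leq g/42$.} We have $\binom gk\geq n^k/k!\geq(\mathrm e\,n/k)^k/(\mathrm e\sqrt k)$ and $\frac{g+k}{2n}\leq\frac{43}{82}$. Proposition \ref{hilbert} thus gives
$$\deg Z\leq d\Big(\frac{\mathrm e\,(g+k)}{2k}\Big)^k\leq d\binom gk\,\mathrm e\sqrt k\,\Big(\frac{43}{82}\Big)^k.$$
Comparing with Corollary \ref{linear-range}, we find $d^{\,3k/g}\geq(3/2)^k$. Hence $d\geq(3/2)^{g/3}$.

\emph{Case 3: $g/42\leq k\leq g/4$.} For $b>0$ put $\Phi(b)=(k+b)^{k+b}/(k^kb^b)$. By Theorem \ref{degree}(A), Proposition \ref{hilbert}, and the standard lower bound for binomial coefficients,
$$\frac{\Phi(n-k)}{n+1}\leq\binom nk\leq\deg Z\leq d\,\Phi(n/2).$$
The derivative of $\log\Phi(b)$ is $\log(1+k/b)$. On the interval $[n/2,\,n-k]$ it is at least $\log\frac n{n-k}\geq\frac kg$. This interval has length $(g-3k)/2\geq g/8$. Therefore
$$d\geq\frac{\mathrm e^{k/8}}{n+1}\geq\frac{\mathrm e^{g/336}}{g+1},$$
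which completes the proof.
\end{proof}

\end{document}
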